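# A short proof that $\gamma_6<1/7$ and $\gamma_7<1/8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma_d$ be the least asymptotic density of a set of vertices of the hypercube that meets every $d$-dimensional subcube. Ellis, Ivan and Leader proved that $\gamma_7<1/8$ and, by a considerably more involved argument, that $\gamma_6<1/7$. We give a self-contained proof of both results in less than a page. We improve their bound for $d=7$ to $\gamma_7\le 0.06$, and this is small enough that the case $d=6$ follows by deleting one coordinate.

## 1. Introduction

Identify the vertices of the hypercube $Q_n$ with the subsets of $[n]=\{1,\dots,n\}$. A *$d$-subcube* is a family
$$Q(S,T)=\{S\cup X: X\subseteq T\},$$
where $S,T\subseteq[n]$ are disjoint and $|T|=d$. Let $g(n,d)$ be the least size of a family that meets every $d$-subcube of $Q_n$, and put
$$\gamma_d=\lim_{n\to\infty} \frac{g(n,d)}{2^n}.$$
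The limit exists because $g(n+1,d)\ge 2g(n,d)$. The vertex-Turán density of $Q_d$ is $1-\gamma_d$.

**Known results.** Taking every $(d+1)$st layer shows that $\gamma_d\le 1/(d+1)$, and equality was conjectured for all $d$ (see [3]). Equality is trivial for $d=1$. For $d=2$ it was proved by Kostochka [10] and by Johnson and Entringer [9].

Ellis, Ivan and Leader [4] disproved the conjecture for $d\ge8$ and showed that $\gamma_d$ decays exponentially. For further work on large $d$, see Alon [1] and Pejić [11]. In a second paper [5], Ellis, Ivan and Leader settled two more cases by proving
$$\gamma_7\le 0.1<\tfrac18\qquad\text{and}\qquad\gamma_6\le 0.12<\tfrac17 .$$
Without rounding, their arguments give $0.0778\ldots$ and $0.1198\ldots$ respectively. To my knowledge, these are the best previous bounds for $d=6,7$, and no simpler proof has appeared.

We prove the following.

**Theorem.**

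(a) *For all $n\ge d\ge 7$, we have $\displaystyle g(n,d)\le \frac{6}{25}\cdot\frac{2^n}{d-3}$.*

(b) *For all $n\ge 6$, we have $\displaystyle g(n,6)\le \frac{3}{25}\cdot 2^n$.*

*In particular, $\gamma_7\le 0.06<1/8$ and $\gamma_6\le 0.12<1/7$. More generally, $\gamma_d<1/(d+1)$ for every $d\ge6$.*

**What is new.** The main contribution is the proof. It keeps the basic idea of [4], which is to label coordinates by vectors over a finite field and select the linearly dependent sets. Two observations make it short.

1. The case $d=6$ needs no construction of its own. Deleting a coordinate gives $\gamma_6\le2\gamma_7$, so it suffices to prove $\gamma_7<1/14$. The bound on $\gamma_7$ in [5] is too weak for this, but the new bound $\gamma_7\le0.06$ is strong enough.
2. Over $\mathbb F_5$, only $1\times1$ and $2\times2$ minors are needed. A single product argument about them replaces all the case analysis in [5].

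## 2. The proof

**Lemma.** *Let $a,b\ge2$ and $a+b\ge7$. Every $a\times b$ matrix over $\mathbb F_5$ has a singular $1\times1$ or $2\times2$ submatrix.*

*Proof.* Suppose not. By transposing, we may assume $a\le b$, so that $b\ge4$. For any two rows $u,w$, the $b$ ratios $u_j/w_j$ are distinct nonzero elements of $\mathbb F_5$. Hence $b=4$, so $a\ge3$, and the product of these ratios is $1\cdot2\cdot3\cdot4=-1$.

Let $p_i\ne0$ be the product of the entries in row $i$. We have shown that $p_i=-p_k$ whenever $i\ne k$. Thus $p_1=-p_2=p_3=-p_1$, a contradiction. $\square$

*Proof of (a).* For each $r\in\{0,\dots,n\}$, choose vectors $v^r_1,\dots,v^r_n\in\mathbb F_5^r$ independently and uniformly at random. Call an $r$-element set $A\subseteq[n]$ *dependent* if the list $(v^r_i)_{i\in A}$ is linearly dependent. Exposing its vectors one at a time, we see that $A$ is not dependent with probability
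$$\prod_{j=1}^r(1-5^{-j})\ \ge\ \frac45\Big(1-\sum_{j\ge2}5^{-j}\Big)=\frac{19}{25}.$$
So we can fix the vectors in such a way that at most $\frac6{25}2^n$ sets are dependent. Sort the dependent sets into $d-3$ classes according to their size modulo $d-3$. Let $\mathcal H$ be a smallest class, and let $c$ be its residue. Then $|\mathcal H|\le\frac6{25}2^n/(d-3)$.

We claim that $\mathcal H$ meets every $d$-subcube $Q(S,T)$. The integers $2,\dots,d-2$ cover all residues modulo $d-3$. So there is a partition $T=X\cup Y$ with $|X|,|Y|\ge2$ such that $B=S\cup X$ has size $r\equiv c\pmod{d-3}$. Write $v_i=v_i^r$.

If $B$ is dependent, then $B\in\mathcal H$ and we are done. Otherwise $(v_i)_{i\in B}$ is a basis of $\mathbb F_5^r$. For $x\in X$ and $y\in Y$, let $M_{xy}$ be the coefficient of $v_x$ when $v_y$ is written in this basis. By the Lemma, $M$ has a singular square submatrix, say with rows $I\subseteq X$ and columns $J\subseteq Y$.

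Hence some nontrivial linear combination of $(v_y)_{y\in J}$ has coefficient zero on every $v_x$ with $x\in I$. This combination lies in the span of $(v_i)_{i\in B\setminus I}$. Therefore the $r$-element set $(B\setminus I)\cup J$ is dependent, and it belongs to both $\mathcal H$ and $Q(S,T)$. $\square$

*Proof of (b).* Suppose that $\mathcal H$ meets every $7$-subcube of $Q_{n+1}$. Then the family $\{A\setminus\{n+1\}:A\in\mathcal H\}$ meets every $6$-subcube $Q(S,T)$ of $Q_n$, because $\mathcal H$ meets $Q(S,T\cup\{n+1\})$. By (a),
$$g(n,6)\le g(n+1,7)\le\frac6{25}\cdot\frac{2^{n+1}}4=\frac3{25}\cdot2^n.\qquad\square$$

## 3. Comparison and credit

**Comparison with [5].** That paper treats $d=7$ over $\mathbb F_4$ and then starts again over $\mathbb F_5$ for $d=6$. Since $\gamma_7\le\gamma_6$ and $0.12<1/8$, its second argument alone implies both strict inequalities, so we compare with that argument.

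| In [5, Section 3] | Here |
|---|---|
| An auxiliary extremal problem for pairs of consecutive layers, linked by an extra vector | Deletion of one coordinate |
| Four arguments about seven vectors in $\mathbb F_5^k$, for $k=2,3,4,5$, two of which end in explicit enumeration | The Lemma |
| A blow-up with error estimates, monotonicity in $n$ and in $r$, and a limit as $r\to\infty$ | One expectation |
| Asymptotic estimates of binomial sums, taken separately below and above the middle layer | Choice of the smallest residue class |

The family obtained in (b) is essentially the two-layer family of [5], whose linking device was adapted from Grebennikov and Marciano [8]. The extra vector there corresponds to the label of our deleted coordinate. Viewing that family as a projection is what removes the need to analyse two layers at once.

**Sources of the ingredients.** The linear-algebraic construction is due to [4], and the choice of $\mathbb F_5$ for this problem is due to [5]. Random labels were used in place of blow-ups in [1, 6, 8, 11]. Alon [1] also selects a residue class of layers by averaging.

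The product trick in the Lemma is classical. It is a multiplicative form of Euler's proof that a cyclic Latin square of even order has no transversal. The existence of a singular square submatrix of some size is also a small case of the MDS conjecture, which Ball [2] proved for prime fields.

I claim no novelty for the inequality $g(n,d)\le g(n+1,d+1)$ itself. See [7] for recursive inequalities for this function, and the concluding remarks of [1] for a projection argument in a related problem. Section 2 does not rely on any result from these papers.

**Constants and remaining cases.** Let $\beta=\prod_{j\ge1}(1-5^{-j})=0.7603\ldots$. Using $\beta$ in place of $19/25$ in the proof gives
$$\gamma_7\le\frac{1-\beta}{4}=0.0599\ldots,\qquad \gamma_6\le\frac{1-\beta}{2}=0.1198\ldots.$$
Thus the proof matches the unrounded bound of [5] for $d=6$ and improves it for $d=7$. Deleting a second coordinate gives only $\gamma_5\le0.24$, so the cases $d=3,4,5$ of the conjecture are not settled here.
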